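\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\RedeclareSectionCommand[indent=0pt]{subparagraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Ward}{Ward}

\title{A Short Analysis of Ward's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Ward's method} builds a hierarchical clustering by repeatedly performing the merge that raises the $k$-means cost the least. Gro{\ss}wendt, R\"oglin, and Schmidt proved that its $k$-clustering is a $2$-approximation, in any dimension, whenever an optimal $k$-clustering is well separated. By a separate and much longer argument, they also proved that it is an $\mathcal{O}(1)$-approximation for every one-dimensional input.

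We derive both theorems from one lemma that assumes nothing about the input: for every set $O$ of input points, the first $|O|-1$ merges that involve a subset of $O$ cost at most twice the $1$-means cost of $O$. The lemma has a short proof by a potential function. The $2$-approximation follows because separation prevents two optimal clusters from claiming the same merge. The one-dimensional theorem follows in under two pages, with an explicit constant.
\end{abstract}

\section{Introduction}

Ward's method~\cite{W63} is the natural greedy algorithm for hierarchical $k$-means clustering. It begins with one cluster per point and keeps joining the two clusters whose union adds the least to the sum of squared errors. One run yields a $k$-clustering for every $k$. How do these clusterings compare to the optimal ones?

Gro{\ss}wendt, R\"oglin, and Schmidt~\cite{GRS19} showed that the approximation ratio can be $\Omega((3/2)^d)$ in $\RR^d$. Their main theorem says that it is at most $2$ on every level of the hierarchy that has a well-separated optimum. Their proof distinguishes two kinds of merges, passes to the maximal clusters that Ward forms inside the optimal clusters, and orders these by the time at which they are absorbed. It then defines a weighted graph on them, bounds its weight, and constructs a bijection between its edges and the merges of the second kind. Their constant bound for $d=1$ is harder still. It reorders the merges into five phases and analyzes four types of remaining merges, and they ask for a simpler analysis. In this paper, we give short proofs of both results.

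\paragraph*{Related work.}
Guarantees for all levels of a hierarchy go back to Dasgupta and Long~\cite{DL05}. Complete linkage for the radius and diameter objectives is analyzed in~\cite{ABKS14,GR17,DL24}. For Ward's method, the closest work is~\cite{GRS19}; see also Gro{\ss}wendt's thesis~\cite{G20}. Zhao, Hao, and Rashtchian~\cite{ZHR20} extend its recovery result to Gaussian mixtures. We are not aware of a simplified proof of either approximation guarantee.

Several of our ingredients are borrowed. Bounding a greedy merge by an available merge inside an optimal cluster is the starting point of~\cite{GRS19}, and it is also used in~\cite{DL24}. Lemmas~\ref{lem:proximity}, \ref{lem:separation}, and~\ref{lem:intervals} appear in~\cite{GRS19} in the same or a similar form. So does the idea of attributing a mixed cluster to the side that holds most of its points, and Lemma~\ref{lem:half} is a variant of the estimate used there for this purpose. The monotonicity of Ward's method is classical~\cite{M79}. Counting the boundaries between optimal intervals, as in Lemma~\ref{lem:bicriteria}, is familiar from greedy merging for segmented regression~\cite{ADLS16}. We prove all lemmas from scratch. Our contribution is Lemma~\ref{lem:charge} and the way in which the theorems are deduced from it.

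\paragraph*{Our results.}
In \S\ref{sec:techniques}, we prove the charging lemma. In \S\ref{sec:separated}, we deduce the main theorem of~\cite{GRS19}: Ward computes a $2$-approximation under weak $(2+2\sqrt2)$-center separation or $(3+2\sqrt2)$-center proximity. The original statement adds an $\epsilon>0$ to both thresholds, which we do not need. We also obtain the exact recovery of balanced clusters. In \S\ref{sec:line}, we show that Ward is an $866$-approximation on the line. We do not revisit the lower bounds of~\cite{GRS19}.

\paragraph*{Preliminaries.}
The input is a set $P\subset\RR^d$ of $n$ points, and $1\le k\le n$. For a nonempty finite set $A$ with centroid $\mu(A)$ and a point $c$, let
\[
\Delta(A,c)=\sum_{x\in A}\|x-c\|^2,\qquad \Delta(A)=\Delta(A,\mu(A)),\qquad f_c(A)=|A|\cdot\|\mu(A)-c\|^2 .
\]
We set $\Delta(\emptyset)=0$. A \emph{$k$-clustering} is a partition of $P$ into $k$ nonempty sets $O_1,\ldots,O_k$. Its cost is $\sum_j\Delta(O_j)$, and $\opt_k$ is the least possible cost.

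\subparagraph*{Ward's method.}
Merging disjoint clusters $A$ and $B$ \emph{costs} $D(A,B)=\Delta(A\cup B)-\Delta(A)-\Delta(B)$. A \emph{run} of Ward starts from singletons and performs a cheapest merge until one cluster is left. Ties may be broken arbitrarily. We fix a run and write $\Ward_k$ for the cost of its $k$-clustering, which is the total cost of the first $n-k$ merges. For $r>n$, we set $\Ward_r=0$.

\subparagraph*{Useful facts about $k$-means.}
Expanding the squares gives $\Delta(A,c)=\Delta(A)+f_c(A)$. In particular, $\Delta(A)\le\Delta(B)$ for $A\subseteq B$. Since $\Delta(\cdot,c)$ is additive over disjoint sets, we get for every $c$
\begin{equation}\label{eq:f}
D(A,B)=f_c(A)+f_c(B)-f_c(A\cup B)\le f_c(A)+f_c(B).
\end{equation}
Similarly, if $U$ is the disjoint union of $A_1,\ldots,A_m$, then
\begin{equation}\label{eq:pairs}
\Delta(U)-\sum_i\Delta(A_i)=\sum_i f_{\mu(U)}(A_i)=\frac{1}{|U|}\sum_{i<j}|A_i||A_j|\cdot\|\mu(A_i)-\mu(A_j)\|^2 .
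\end{equation}
The case $m=2$ is the usual formula
\begin{equation}\label{eq:D}
D(A,B)=\frac{|A||B|}{|A|+|B|}\cdot\|\mu(A)-\mu(B)\|^2 .
\end{equation}

\section{Techniques and Observations}\label{sec:techniques}

\subsection{The Idea in a Nutshell}

Ward's merges never get cheaper. To bound $\Ward_k$, we may therefore pay for \emph{any} $n-k$ merges of the complete run, and we need not know when they occur. We let each optimal cluster $O_j$ pay for $|O_j|-1$ merges, at a price of at most $2\Delta(O_j)$. These numbers add up to $n-k$, so the only question is whether some merge is paid for twice. Under separation, this never happens. On the line, it happens at most once per pair of neighboring optimal clusters, and the shortfall can be covered locally.

\subsection{Useful Statements}

\paragraph*{Monotonicity.}

\begin{lemma}\label{lem:monotone}
The costs of Ward's merges are nondecreasing. Hence any $n-k$ or more distinct merges of the run have total cost at least $\Ward_k$.
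\end{lemma}
\begin{proof}
Suppose that Ward merges $A_1$ and $A_2$ at cost $t$, so that all current pairs cost at least $t$. Let $A_3$ be any other cluster and $U=A_1\cup A_2\cup A_3$. By~\eqref{eq:pairs} and~\eqref{eq:D},
\[
t+D(A_1\cup A_2,A_3)=\Delta(U)-\sum_i\Delta(A_i)=\sum_{i<j}\frac{|A_i|+|A_j|}{|U|}\,D(A_i,A_j)\ge 2t .
\]
Thus all pairs still cost at least $t$ after the merge.
\end{proof}

\paragraph*{Charging merges to a set.}
Let $O\subseteq P$ be nonempty. A cluster of the current clustering is an \emph{inner cluster of $O$} if it is a subset of $O$.

\begin{definition}
A merge is \emph{charged to $O$} if it involves an inner cluster of $O$, and $O$ has at least two inner clusters just before it.
\end{definition}

A merge that involves one or two inner clusters of $O$ lowers their number by exactly one. Other merges do not affect the inner clusters, and at most one is left in the end. So if $O$ currently has $m\ge1$ inner clusters, then exactly $m-1$ of the remaining merges are charged to $O$. In particular, $|O|-1$ merges are charged to $O$ in total.

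\begin{lemma}[Charging Lemma]\label{lem:charge}
The merges charged to $O$ have total cost at most $2\Delta(O)$.
\end{lemma}
\begin{proof}
Let $f=f_{\mu(O)}$, let $\cI$ be the current set of inner clusters of $O$, and consider
\[
\Phi=2\sum_{A\in\cI}f(A)-\min_{A\in\cI}f(A).
\]
Initially $\Phi\le2\Delta(O)$. Up to and including the last charged merge, $\cI$ remains nonempty, so $\Phi\ge0$, and only charged merges change $\cI$. It suffices to show that a charged merge of cost $t$ lowers $\Phi$ by at least $t$.

If it joins $A,B\in\cI$, then $f(A\cup B)=f(A)+f(B)-t$ by~\eqref{eq:f}. The sum drops by $t$ and the minimum drops by at most $t$, so $\Phi$ drops by at least $t$.

Otherwise, it removes one cluster $A$ from $\cI$. Let $B$ minimize $f$ on $\cI\setminus\{A\}$. Then $\Phi$ drops by
\[
2f(A)-\min\{f(A),f(B)\}+f(B)\ \ge\ f(A)+f(B)\ \ge\ D(A,B)\ \ge\ t,
\]
where we used~\eqref{eq:f} and the fact that Ward could have merged $A$ with $B$.
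\end{proof}

\section{Ward on Well-Clusterable Data}\label{sec:separated}

We use the notions of Ben-David and Haghtalab~\cite{BH14} and of Awasthi, Blum, and Sheffet~\cite{ABS12} in the form given in~\cite{GRS19}.

\begin{definition}
Let $O_1,\ldots,O_k$ be an optimal $k$-clustering with centers $c_i=\mu(O_i)$ and radii $r_i=\max_{x\in O_i}\|x-c_i\|$. It satisfies
\begin{itemize}
\item \emph{$\delta$-center separation} if $\|c_i-c_j\|\ge\delta\max_\ell r_\ell$ for all $i\ne j$,
\item \emph{weak $\delta$-center separation} if $\|c_i-c_j\|\ge\delta r_i$ for all $i\ne j$,
\item \emph{$\alpha$-center proximity} if $\|x-c_j\|\ge\alpha\|x-c_i\|$ for all $i\ne j$ and $x\in O_i$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:proximity}
$\alpha$-center proximity implies weak $(\alpha-1)$-center separation.
\end{lemma}
\begin{proof}
For $x\in O_i$ with $\|x-c_i\|=r_i$, we have $\|c_i-c_j\|\ge\|x-c_j\|-\|x-c_i\|\ge(\alpha-1)r_i$.
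\end{proof}

Separation enters only through the next lemma and the estimate in its proof.

\begin{lemma}\label{lem:separation}
Assume weak $(2+2\sqrt2)$-center separation. If Ward merges $A\subseteq O_i$ and $B\subseteq O_j$ with $i\ne j$ and $|A|\le|B|$, then $A$ is the only inner cluster of $O_i$ at that time.
\end{lemma}
\begin{proof}
Suppose that $A'$ is another one. Then $r=\max\{r_i,r_j\}$ is positive. The centroids of $A$ and $A'$ lie within distance $r$ of $c_i$, and that of $B$ lies within distance $r$ of $c_j$. Hence $\|\mu(A)-\mu(A')\|\le2r$ and $\|\mu(A)-\mu(B)\|\ge2\sqrt2\,r$. Now~\eqref{eq:D} gives
\[
D(A,A')<|A|\cdot(2r)^2=\frac{|A|}{2}\cdot(2\sqrt2\,r)^2\le D(A,B),
\]
so Ward does not merge $A$ and $B$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P\subset\RR^d$ have an optimal $k$-clustering that satisfies weak $(2+2\sqrt2)$-center separation or $(3+2\sqrt2)$-center proximity. Then $\Ward_k\le2\opt_k$.
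\end{theorem}
\begin{proof}
By Lemma~\ref{lem:proximity}, we may assume weak separation. By Lemma~\ref{lem:separation}, no merge is charged to two optimal clusters. So $\sum_j(|O_j|-1)=n-k$ distinct merges are charged. They cost at most $\sum_j2\Delta(O_j)=2\opt_k$ by Lemma~\ref{lem:charge}, and at least $\Ward_k$ by Lemma~\ref{lem:monotone}.
\end{proof}

The recovery theorem of~\cite{GRS19} follows from Lemma~\ref{lem:separation} as well.

\begin{theorem}\label{thm:recovery}
Let $O_1,\ldots,O_k$ be an optimal $k$-clustering that satisfies $(2+2\sqrt{2\nu})$-center separation, where $\nu=\max_{i,j}|O_i|/|O_j|$. Then Ward's $k$-clustering is $O_1,\ldots,O_k$.
\end{theorem}
\begin{proof}
If not, then one of the first $n-k$ merges joins clusters $A\subseteq O_i$ and $B\subseteq O_j$ with $i\ne j$ and $|A|\le|B|$. Consider the earliest such merge. Just before it, every cluster lies inside an optimal cluster, so $A=O_i$ by Lemma~\ref{lem:separation}. There are more than $k$ clusters, so some $O_\ell$ has two inner clusters $C$ and $C'$. With $r=\max_h r_h>0$, we get the contradiction
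\[
D(C,C')\le\Delta(O_\ell)\le\nu|A|\,r^2<\frac{|A|}{2}\cdot(2\sqrt{2\nu}\,r)^2\le D(A,B).\qedhere
\]
\end{proof}

\section{Ward's Method in Dimension One}\label{sec:line}

We now drop the separation assumption and prove the following.

\begin{theorem}\label{thm:line}
For every $P\subset\RR$ and every $k$, we have $\Ward_k\le866\cdot\opt_k$.
\end{theorem}

An \emph{interval} is a set of consecutive points of $P$. We fix an optimal $k$-clustering into intervals $O_1,\ldots,O_k$, numbered from left to right, and set $O_0=O_{k+1}=\emptyset$. To obtain one, assign each point to its nearest optimal center, break ties to the left, and split intervals if fewer than $k$ arise.

\subsection{Prelude: Twice as Many Clusters}

\begin{lemma}\label{lem:intervals}
All clusters formed by Ward on $P\subset\RR$ are intervals.
\end{lemma}
\begin{proof}
Suppose that the current clusters are intervals, that Ward merges $A$ and $B$ at cost $t>0$, and that a cluster $C$ lies between them. Since $D(A,C)\ge t$ and $D(C,B)\ge t$, \eqref{eq:D} yields $|\mu(A)-\mu(C)|>\sqrt{t/|A|}$ and $|\mu(C)-\mu(B)|>\sqrt{t/|B|}$. Adding and squaring gives $|\mu(A)-\mu(B)|^2>t/|A|+t/|B|$. But these two quantities are equal by~\eqref{eq:D}.
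\end{proof}

\begin{lemma}\label{lem:bicriteria}
If $P\subset\RR$ is partitioned into at most $\ell$ intervals $I_j$, then $\Ward_{2\ell-1}\le2\sum_j\Delta(I_j)$.
\end{lemma}
\begin{proof}
Let there be $\ell'\le\ell$ nonempty intervals. They receive $n-\ell'$ charges in total, and no merge is charged to more than two of them. By Lemma~\ref{lem:intervals}, a merge that is charged to two closes the gap between two neighboring $I_j$, which happens at most $\ell'-1$ times. Thus at least $n-(2\ell-1)$ distinct merges are charged, and Lemmas~\ref{lem:monotone} and~\ref{lem:charge} apply.
\end{proof}

\subsection{Prelude: Clusters That Share an Optimal Cluster}

\begin{lemma}\label{lem:half}
If $S\subseteq A$ and $|S|\ge|A|/2$, then $f_c(A)\le2\Delta(A)+4\Delta(S,c)$ for every $c$.
\end{lemma}
\begin{proof}
The sums of $x-\mu(A)$ over $S$ and over $A\setminus S$ cancel, so each has absolute value $|S|\cdot|\mu(S)-\mu(A)|$. By the Cauchy--Schwarz inequality,
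\[
|A|\cdot|\mu(S)-\mu(A)|\le2|S|\cdot|\mu(S)-\mu(A)|\le\sum_{x\in A}|x-\mu(A)|\le\sqrt{|A|\,\Delta(A)}.
\]
Hence $f_c(A)\le2|A|\,|\mu(A)-\mu(S)|^2+2|A|\,|\mu(S)-c|^2\le2\Delta(A)+4f_c(S)$, and $f_c(S)\le\Delta(S,c)$.
\end{proof}

The next lemma is the key step. It applies Lemma~\ref{lem:bicriteria} to a small part of the input, where only four merges are left unpaid. We define
\[
b_j=108\cdot\bigl(\Delta(O_{j-1})+2\Delta(O_j)+\Delta(O_{j+1})\bigr),\qquad\text{so that}\qquad\sum_{j=1}^k b_j\le432\cdot\opt_k .
\]

\begin{lemma}\label{lem:local}
Let $X,X'\subseteq O_{j-1}\cup O_j\cup O_{j+1}$ be two clusters that are present at the same time. If each has at least half of its points in $O_j$, then $D(X,X')\le b_j$.
\end{lemma}
\begin{proof}
Let $Q=X\cup X'$. Take the merges that built $X$ and $X'$, in their original order, and append the merge of $X$ with $X'$. This is a run of Ward on the input $Q$, since a merge that is cheapest among all pairs is also cheapest among the pairs inside $Q$. Let $W_r$ be the cost of its $r$-clustering, with $W_r=0$ for $r>|Q|$. Write $\theta=\Delta(O_j)$ and $c=\mu(O_j)$. The optimal clusters cut $Q$ into at most three intervals of $Q$, so Lemma~\ref{lem:bicriteria} gives
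\[
W_5+2\theta\le2\bigl(\Delta(O_{j-1})+\Delta(O_j)+\Delta(O_{j+1})\bigr)+2\theta=b_j/54 .
\]

For $2\le r\le|Q|$, the $r$-clustering refines $\{X,X'\}$. By averaging, it contains clusters $A\subseteq X$ and $A'\subseteq X'$ that each have at least half of their points in $O_j$. The next merge costs at most $D(A,A')$. Using~\eqref{eq:f} and Lemma~\ref{lem:half} with the disjoint sets $A\cap O_j$ and $A'\cap O_j$, we get
\[
W_{r-1}-W_r\le f_c(A)+f_c(A')\le2\bigl(\Delta(A)+\Delta(A')\bigr)+4\Delta(O_j,c)\le2(W_r+2\theta).
\]
The resulting bound holds trivially for $r>|Q|$. Thus $W_r+2\theta$ at most triples in each step, and
\[
D(X,X')=W_1-W_2\le2(W_2+2\theta)\le2\cdot3^3\cdot(W_5+2\theta)\le b_j .\qedhere
\]
\end{proof}

\subsection{The Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We form a list of numbers. Each $j\in\{1,\ldots,k\}$ contributes the costs of all merges charged to $O_j$, together with two copies of $b_j$. By Lemma~\ref{lem:charge}, the entries sum to at most $(2+2\cdot432)\opt_k=866\opt_k$.

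Consider Ward's clustering with $N>k$ clusters, and let $t_N$ be the cost of the next merge. We claim that at least $N-k$ entries are at least $t_N$. The theorem follows from this claim: $t_N$ is at most the $(N-k)$-th largest entry, so $\Ward_k=\sum_{N=k+1}^n t_N$ is at most the sum of the list.

To prove the claim, we color the $N$ clusters. A cluster that contains some $O_j$ entirely gets one such $j$ as its color. Any other cluster, being an interval, meets at most two optimal clusters, and these are neighbors. It gets a color $j$ such that at least half of its points lie in $O_j$. Let $n_j$ be the number of clusters of color $j$. Since $\sum_j(n_j-1)=N-k$, it suffices to show that $j$ contributes at least $n_j-1$ entries that are at least $t_N$.

We may assume $n_j\ge2$. All clusters of color $j$ meet $O_j$, so none of them contains $O_j$, and they were all colored by the second rule. Lemma~\ref{lem:local} applies to any two of them and shows that $t_N\le b_j$. This gives two entries. Moreover, at most two of these disjoint intervals extend beyond $O_j$, so $O_j$ has at least $n_j-2$ inner clusters. Hence at least $n_j-3$ of the remaining merges are charged to $O_j$, and each costs at least $t_N$ by Lemma~\ref{lem:monotone}. Together, these are at least $n_j-1$ entries.
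\end{proof}

\section{Conclusions}

Both approximation guarantees for Ward's method rest on the fact that any set of input points can pay for its share of the merges with twice its own $1$-means cost. Geometry is needed only to control the merges that two optimal clusters claim at once.

We have not optimized the constant in Theorem~\ref{thm:line}. For comparison, the case $d=1$ of the lower-bound construction in~\cite{GRS19} has ratio $2+\sqrt2$. Our arguments do not settle their question of whether the ratio is bounded in every fixed dimension. Lemma~\ref{lem:charge} holds in any dimension, but we have no substitute for the interval structure when $d\ge2$.

\end{document}
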